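\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\Mye}{\mathrm{Mye}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sequential Mechanisms with ex-post Participation\\ and Persistent Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ items, one per period, to a buyer who must never be left with negative utility. If his values are independent draws from known distributions, dynamic mechanisms can earn arbitrarily more than monopoly prices. We determine what is left of this advantage when the buyer also has persistent private information. Suppose that his values are independent shocks times a private, unbounded scale. Even if the seller is almost certain of the scale, the largest possible gain over monopoly prices falls to a factor $(1+o(1))\ln\ln k$. For all shock distributions we give a formula for the optimal revenue in this limit, correct up to a constant factor and asymptotically exact when the gain is large. The formula is attained by the better of monopoly pricing and a pay-your-bid mechanism with a cap, both of which are ex-post individually rational under every belief of the buyer. The results extend to many buyers. Finally, when the buyer privately knows which of finitely many distributions generates his values, we characterize the optimal long-run revenue exactly by a one-period linear program.
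\end{abstract}

\section{Introduction}

What is a long-term contract worth to a seller whose customer knows more about the future than she does? Think of a website that sells one advertising slot a day, for $k$ days, to the same advertiser. He learns each morning what that day's slot is worth, and the website promises that he will never pay more than the value he receives. This promise is called ex-post individual rationality (IR). Posting the monopoly price every day keeps it. If the daily values are independent and their distributions are known, the website can keep the promise and earn far more. The ratio to the revenue of monopoly prices is unbounded already for two days~\cite{PPPR}, and over many identical days almost the entire surplus can be extracted~\cite{BMP}. Ashlagi, Daskalakis and Haghpanah~\cite{ADH}, and independently Mirrokni et al.~\cite{MPTZ16}, characterized the optimal mechanisms for this setting.

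These mechanisms collect the buyer's surplus today and repay him with future allocations. To set the rate of exchange, the seller has to know what he expects of the future. But an advertiser has private information that persists, such as his profit margin. If he expects more than the seller thinks, he will overbid today to secure tomorrow's slots, and he may end up with a loss. The obvious repair is to offer such an advertiser a contract of his own. If he is rare, one expects the repair to be cheap. In fact it can cost almost all of the revenue.

\begin{example}\label{ex:er}
Let the daily values be drawn from the equal revenue distribution truncated at $H$, so that $\Pr[v\ge s]=1/s$ for $1\le s\le H$. Values in $[0,1]$ are possible but have negligible probability. Monopoly prices earn $1$ per day, and for large $k$ the optimal ex-post IR mechanism earns about $1+\ln H$ per day. Now suppose that with some tiny probability the advertiser knows that all his values are doubled. By Theorem~\ref{thm:two} and Lemma~\ref{lem:loglog}, no ex-post IR mechanism earns more than $2\ln(1+\ln H)+8$ per day from the ordinary advertiser. This holds for every $k$, however rare the other advertiser is.
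\end{example}

\paragraph{Results.}
Our main model has values $v_i=\theta\xi_i$. The buyer knows the scale $\theta$ from the start, and he observes the shock $\xi_i$ in period $i$. The shocks are independent, with arbitrary bounded distributions. Let $S$ be the sum of their monopoly revenues, and let
\[
\Gamma=\sum_{i=1}^k\ \sup_{x}\ \E\Big[\Big(\xi_i\,x(\xi_i)-\sup_{0\le b\le \xi_i}(\xi_i-b)\,x(b)\Big)\one\{\xi_i\le S\}\Big],
\]
where $x$ ranges over nondecreasing allocation rules. Each term is a one-period problem: maximize the surplus minus the utility that the buyer could get if he had to pay his bid.

Suppose that the scales $1,2,4,\dots$ are all possible, and let $R^*$ be the most that an ex-post IR mechanism can earn from scale $1$. This is the limit of the optimal revenue as the other scales become negligible. We show in Theorem~\ref{thm:main} that for every $\eps\in(0,1)$,
\[
\max\big\{S,\ (1-\eps)\Gamma-O(S/\eps^2)\big\}\ \le\ R^*\ \le\ (1+\eps)\Gamma+O(S/\eps).
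\]
Hence $R^*=\Theta(S+\Gamma)$ on every instance, and $R^*/\Gamma\to1$ as $\Gamma/S\to\infty$. The largest possible value of $R^*/S$ is $(1+o(1))\ln\ln k$. In particular, arbitrarily close in total variation to any product prior there is a prior under which no ex-post IR mechanism beats monopoly prices by more than this factor.

The lower bound comes from a simple mechanism. The buyer pays his bid until he has paid a fixed amount on top of the usual truthful payments, and from then on he makes only the truthful payments. Overbidding never helps, so the mechanism is ex-post IR whatever he believes. For common priors on the scale, such as exponential ones, the better of this mechanism and posted prices is a constant approximation to the optimal dynamic mechanism (Corollary~\ref{cor:main}). Theorem~\ref{thm:multi} extends the characterization, the mechanism and the factor $(1+o(1))\ln\ln k$ to any number of buyers.

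In Section~\ref{sec:long} we drop the multiplicative form. The buyer privately knows which of finitely many distributions generates his i.i.d.\ values. We show that the optimal revenue per period converges to the value of a one-period linear program, which has one group of constraints for each frequency of reports that a buyer might produce (Theorem~\ref{thm:long}).

Our upper bounds use the participation constraint of~\cite{ADH} in full: it must hold after every history, and a buyer who deviates is free to risk a loss. They do not apply if IR is required only with high probability, or if the buyer is unable to overpay.

\paragraph{Our Approach.}
A buyer of scale $2$ can imitate a buyer of scale $1$. He then receives twice the value for the same payment, so his own contract must be generous. We show that the ordinary buyer can exploit \emph{any} generous ex-post IR contract. He takes it, and in each period he shades his report as a myopic bidder in a first-price auction would. Because the contract is incentive compatible for its intended holder, there is a limit to how hard it can punish low reports. Because it is ex-post IR, it cannot charge more than the reported values. The two limits add up to the one-period quantity in the definition of $\Gamma$.

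This argument does not yet truncate the shocks at $S$, since the contract might charge heavily after a rare large report. Such a charge must be compensated with future allocations. A buyer of still higher scale would then profit from faking large reports. This gives a contracting recursion along the sequence of scales, which removes the tails.

For the long horizon, the upper bound averages a contract along i.i.d.\ reports. The matching mechanism forecasts the next report with a calibrated forecaster and offers the tariff designed for that forecast.

\paragraph{Related Work.}
The characterizations in~\cite{ADH,MPTZ16} assume that values are independent across periods. So does non-clairvoyant design~\cite{MPTZ20}, where the seller does not know future distributions but is told the true one in each period. For correlated values, Papadimitriou et al.~\cite{PPPR} give a linear program whose size grows with the number of histories. Our model is one of sequential screening~\cite{CL}. Ex-post constraints have been studied in that setting for a single sale~\cite{KS,BCW}, and for serially correlated costs in dynamic procurement~\cite{KL,GO}. Balseiro, Kim and Russo~\cite{BKR} show that static mechanisms are minimax optimal when the seller takes the worst case over distributions. We evaluate revenue under a given prior, and dynamics remain useful.

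The quantity that appears in $\Gamma$ is not new. Without the truncation it is the \emph{mean-based revenue} of Braverman, Mao, Schneider and Weinberg~\cite{BMSW}, who also found its doubly logarithmic growth. It describes what can be earned from a buyer who runs a mean-based learning algorithm and never overbids. We show that the same quantity governs a fully rational buyer with persistent information. Agrawal et al.~\cite{ADMS} prove a logarithmic limit on ex-post IR revenue for a different reason, bounded lookahead. Their mechanisms, and those of Braverman, Schneider and Weinberg~\cite{BSW} for buyers with limited liability, also have the buyer pay his bid, but they reward payments with future allocations. Ours does not.

We borrow the split into small and large values from static multi-item pricing~\cite{LY,BILW}, and the sequential offers of Section~\ref{sec:multi} from~\cite{CHMS}. Section~\ref{sec:long} is related to the quota mechanisms of Jackson and Sonnenschein~\cite{JS}. It uses calibration~\cite{FV} in the way that Perchet~\cite{Per} does for approachability with partial monitoring.

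\section{Preliminaries}\label{sec:prelim}

There are $k$ periods, one item per period, and a risk-neutral additive buyer. At the outset he learns a \emph{type} $\theta\in\Theta$, drawn from a prior $G$. Given $\theta$, the values $v_1,\dots,v_k$ are independent, and he learns $v_i$ in period $i$. Each value lies in a known bounded set that may depend on $i$ and $\theta$.

By the revelation principle, a mechanism is a menu with one \emph{contract} per type. Contract $\theta$ consists of allocation probabilities $x_i^\theta(v_{\le i})$ and payments $p_i^\theta(v_{\le i})$. These are bounded Borel functions of the reports, which must lie in the value sets of type $\theta$. Write $p^\theta=\sum_ip_i^\theta$, and let
\[
\Phi_i^\theta(v_{\le i})=\E_{v_{i+1},\dots,v_k}\Big[\sum_{j=1}^k v_jx_j^\theta(v_{\le j})-p^\theta(v)\Big]
\]
be the expected total utility of a truthful buyer of type $\theta$ after $i$ periods. A mechanism is \emph{feasible} if it satisfies three conditions.
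\begin{itemize}
\item[(PIC)] For all $\theta$, $i$, $v_{<i}$ and all possible values $v,b$ in period $i$,
\[
\Phi_i^\theta(v_{<i},v)\ \ge\ \Phi_i^\theta(v_{<i},b)+(v-b)\,x_i^\theta(v_{<i},b).
\]
\item[(IC)] No type $\theta$ can get expected utility above $\Phi_0^\theta$ by taking another contract and following an adaptive, possibly randomized, reporting strategy.
\item[(IR)] $v_ix_i^\theta(v_{\le i})-p_i^\theta(v_{\le i})\ge0$ for all $\theta$, $i$ and $v_{\le i}$.
\end{itemize}
With a single type this is the model of~\cite{ADH}. We write $P(\theta)$ for the expected total payment of type $\theta$.

Our upper bounds use only the sum of (IR) over the periods. Conversely, if this sum is always nonnegative, then (IR) can be restored without changing $p^\theta$: charge $v_ix_i^\theta$ in each period $i<k$ and settle the difference in period $k$.

\subsection{Standard Analysis for $k=1$}

For a bounded random variable $\xi\ge0$, let $r(\xi)=\max_{s}s\Pr[\xi\ge s]$ be its monopoly revenue. A \emph{rule} is a nondecreasing function $x:[0,\infty)\to[0,1]$. Its truthful utility and payment are
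\[
u_x(v)=\int_0^vx(s)\,ds,\qquad \pi_x(v)=vx(v)-u_x(v).
\]

\begin{lemma}\label{lem:standard}
For every rule $x$, every $a>0$ and every $\lambda\ge1$, we have $\E[\pi_x(\xi)]\le r(\xi)$. Moreover, both $\E[\xi\,\one\{a\le\xi\le\lambda a\}]$ and $\E[\xi\,(x(\xi)-x(\xi/\lambda))]$ are at most $(1+\ln\lambda)\,r(\xi)$.
\end{lemma}
\begin{proof}
The first claim is the optimality of a posted price~\cite{Mye}. The second expectation is at most $a\Pr[\xi\ge a]+\int_a^{\lambda a}\Pr[\xi\ge s]\,ds$, and $\Pr[\xi\ge s]\le r(\xi)/s$. For the third, $x(\xi)-x(\xi/\lambda)$ is at most the Stieltjes measure $dx$ of $[\xi/\lambda,\xi]$. So it suffices to integrate the second bound over $a$ against $dx$, which has total mass at most $1$.
\end{proof}

If the buyer must pay his bid under the rule $x$, his utility is
$f_x(v)=\sup_{0\le b\le v}(v-b)x(b)$, which lies in $[0,u_x(v)]$. The remaining surplus is
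\begin{equation}\label{eq:g}
g_x(v)=vx(v)-f_x(v)=\inf_{0\le b\le v}\big[v(x(v)-x(b))+bx(b)\big]\ \in[0,v].
\end{equation}

\begin{definition}[Mean-based revenue, after~\cite{BMSW}]
For $0<c\le\infty$ let $\MB(\xi;c)=\sup_x\E[g_x(\xi)\one\{\xi\le c\}]$. Given $\xi_1,\dots,\xi_k$, put
\[
S=\sum_ir(\xi_i),\qquad\Gamma(c)=\sum_i\MB(\xi_i;c),\qquad\Gamma=\Gamma(S).
\]
\end{definition}

We assume $S>0$, since otherwise all values vanish almost surely. The next lemma is proved in Appendix~\ref{app:loglog}.

\begin{lemma}\label{lem:loglog}
If $0<r=r(\xi)\le c<\infty$, then $\MB(\xi;c)\le r\,(2+\ln(1+\ln(c/r)))$. Consequently $\Gamma\le(2+\ln(1+\ln k))S$. If $k\ge3$ and each $\xi_i$ has the equal revenue distribution truncated at $k$, then $\Gamma\ge(\ln\ln k-1)S$.
\end{lemma}

\section{Optimal Dynamic Mechanisms with a Private Scale}\label{sec:scale}

In this section $\Theta\subseteq(0,\infty)$ and $v_i=\theta\xi_i$. The shocks $\xi_i\in[0,h_i]$ are independent of each other and of $\theta$. The constraints for type $\theta$ are imposed on the whole intervals $[0,\theta h_i]$. This is the natural requirement when the shocks have full support, which can be arranged by an arbitrarily small change in the prior and in $S$.

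We measure reports and payments in contract $\theta$ in units of $\theta$. A report is then a number $z_i\in[0,h_i]$, and the normalized payment $q=p^\theta/\theta$ satisfies
\begin{equation}\label{eq:ir}
q(z)\le\sum_iz_i\,x_i^\theta(z_{\le i}).
\end{equation}
Let $V(\theta)=\Phi_0^\theta/\theta$. A \emph{strategy} $\sigma$ chooses each report $z_i$ from the shocks and reports so far, possibly at random. Write $y_i=x_i^\theta(z_{<i},\cdot)$ for the allocation function that it faces in period $i$, and define
\[
\ell_y(\xi,z)=\int_z^\xi\big(y(s)-y(z)\big)\,ds,\qquad
L(\sigma)=\E\sum_i\ell_{y_i}(\xi_i,z_i),\qquad Q(\sigma)=\E[q(z)].
\]
The first lemma says that misreports cost the intended holder of a contract exactly what they would cost him in a sequence of static truthful mechanisms.

\begin{lemma}\label{lem:lie}
In a feasible mechanism each $y_i$ is nondecreasing, so $\ell_{y_i}\ge0$. For every strategy $\sigma$ in contract $\theta$,
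\[
\E\sum_i\xi_iy_i(z_i)-Q(\sigma)=V(\theta)-L(\sigma).
\]
\end{lemma}
\begin{proof}
Let $\Phi_i$ denote $\Phi_i^\theta$ in normalized units. By (PIC), $y_i$ is a subgradient of $\Phi_i(z_{<i},\cdot)$ everywhere on $[0,h_i]$. Hence $y_i$ is nondecreasing and
$\Phi_i(z_{<i},\xi_i)-\Phi_i(z_{\le i})=\int_{z_i}^{\xi_i}y_i$. Since $\xi_i$ is independent of $z_{<i}$, we have $\E\Phi_i(z_{<i},\xi_i)=\E\Phi_{i-1}(z_{<i})$. Summing over $i$ gives
$\E\Phi_k(z)=V(\theta)-\E\sum_i\int_{z_i}^{\xi_i}y_i$. The realized utility is $\Phi_k(z)+\sum_i(\xi_i-z_i)y_i(z_i)$, and the claim follows.
\end{proof}

Any other type $\theta'$ can take contract $\theta$ and follow $\sigma$. He obtains $\theta'\,\E\sum_i\xi_iy_i(z_i)-\theta Q(\sigma)$. By (IC) and Lemma~\ref{lem:lie},
\begin{equation}\label{eq:mimic}
V(\theta')\ \ge\ V(\theta)-L(\sigma)+(1-\theta/\theta')\,Q(\sigma).
\end{equation}
We use two cases of this inequality. For $\lambda>1$ and any strategy $\sigma$ in contract $\theta$,
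\begin{align}
V(\theta)-V(\theta/\lambda)&\le L(\sigma)+(\lambda-1)Q(\sigma)&&\text{if }\theta/\lambda\in\Theta,\label{eq:down}\\
(\lambda-1)Q(\sigma)&\le\lambda\big(V(\lambda\theta)-V(\theta)+L(\sigma)\big)&&\text{if }\lambda\theta\in\Theta.\label{eq:up}
\end{align}
For truthful reporting $L=0$, and \eqref{eq:up} becomes
\begin{equation}\label{eq:pay}
\frac{P(\theta)}{\theta}\le\frac{\lambda}{\lambda-1}\big(V(\lambda\theta)-V(\theta)\big).
\end{equation}
To bound the revenue from type $\theta$, it is therefore enough to find a strategy in contract $\lambda\theta$ for which both $L$ and $Q$ are small.

\subsection{An Upper Bound on the Optimal Single-Bidder Revenue}\label{sec:upper}

Fix $\lambda>1$, a cutoff $0<c\le\infty$ and a positive integer $n$. The integer only serves to avoid questions of attainment and measurability.

\begin{definition}[Shading]
The \emph{shading strategy} reports $z_i=\xi_i$ if $\xi_i>c$. Otherwise it reports the smallest maximizer of $(\xi_i/\lambda-b)\,y_i(b)$ over $b\in\{j\xi_i/(\lambda n):j=0,\dots,n\}$.
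\end{definition}

Put $A_i=\MB(\xi_i;c)+(1+\ln\lambda)r(\xi_i)+h_i/n$ and $A=\sum_iA_i$.

\begin{lemma}\label{lem:shade}
After any history of reports, the shaded report $z_i$ satisfies
\[
\E_{\xi_i}\Big[\big(\ell_{y_i}(\xi_i,z_i)+\lambda z_iy_i(z_i)\big)\one\{\xi_i\le c\}\Big]\le A_i .
\]
Hence the shading strategy $\sigma$ satisfies $L(\sigma)+\lambda B\le A$, where $B=\E\sum_iz_iy_i(z_i)\one\{\xi_i\le c\}$.
\end{lemma}
\begin{proof}
Drop the index $i$, extend $y$ as a constant beyond $h$, and let $\xi\le c$. Rounding a bid up to the grid shows that $(\xi/\lambda-z)y(z)\ge f_y(\xi/\lambda)-\xi/(\lambda n)$. Also $\ell_y(\xi,z)\le\xi(y(\xi)-y(z))$. Therefore
\begin{align*}
\ell_y(\xi,z)+\lambda zy(z)&\le\xi y(\xi)-\lambda(\xi/\lambda-z)y(z)\\
&\le\xi\big(y(\xi)-y(\xi/\lambda)\big)+\lambda g_y(\xi/\lambda)+h/n .
\end{align*}
Lemma~\ref{lem:standard} bounds the expectation of the first term. The second term equals $g_x(\xi)$ for the rule $x(s)=y(s/\lambda)$, so it contributes at most $\MB(\xi;c)$. The last claim follows by summing over the periods, since truthful reports have $\ell=0$.
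\end{proof}

This already gives a bound that needs only two types, which may be arbitrarily close.

\begin{theorem}\label{thm:two}
If $\theta,\lambda\theta\in\Theta$ for some $\lambda>1$, then every feasible mechanism satisfies
\[
P(\theta)\le\theta\cdot\frac{\lambda}{\lambda-1}\big(\Gamma(\infty)+(1+\ln\lambda)S\big).
\]
\end{theorem}
\begin{proof}
Use the shading strategy $\sigma$ with $c=\infty$ in contract $\lambda\theta$. By \eqref{eq:ir}, $Q(\sigma)\le B$. So \eqref{eq:down} and Lemma~\ref{lem:shade} give $V(\lambda\theta)-V(\theta)\le A$. Apply \eqref{eq:pay} and let $n\to\infty$.
\end{proof}

The ratio $\Gamma(\infty)/S$ can be arbitrarily large even for one period, so we need a finite cutoff. Then $B$ no longer controls the payments that follow a report above $c$. The next lemma shows that a buyer can multiply these payments at a small cost in $L$.

\begin{lemma}\label{lem:tail}
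Let $\lambda\ge2$ and $c=8\lambda^2S$, and let $\sigma$ be the shading strategy in some contract. There is a strategy $\sigma'$ in the same contract with
\[
Q(\sigma')\ge\lambda^2\big(Q(\sigma)-B\big)\qquad\text{and}\qquad L(\sigma')\le A+2\lambda^2S.
\]
\end{lemma}
\begin{proof}
Call a number \emph{large} if it exceeds $c$. Let $a_i=\Pr[\xi_i>c]\le r(\xi_i)/c$ and $\alpha_i=2\lambda^2a_i/(1-a_i)$. Then $\sum_ia_i\le1/(8\lambda^2)$, and so $\sum_i\alpha_i\le1/2$.

Let $Z$ be the sequence of reports up to and including the first large one, or all $k$ reports if none is large. Let $Y(Z)$ be the expectation of $q$ when the reports begin with $Z$ and $\sigma$ is used afterwards. This is well defined because $\sigma$ depends only on past reports and the current shock. Call $Z$ \emph{costly} if it ends with a large report and $Y(Z)>0$.

The strategy $\sigma'$ acts as $\sigma$ does, with one exception. Suppose that no report before period $i$ is large and that $\xi_i\le c$. With probability $\alpha_i$, it draws a fresh sample $\zeta$ from the law of $\xi_i$ conditioned on being large. If $(z_{<i},\zeta)$ is costly, it reports $\zeta$.

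Fix a history without large reports, and compare the laws of the next report under the two strategies. Passing from $\sigma$ to $\sigma'$ multiplies this law
\begin{itemize}
\item by a factor in $[1-\alpha_i,1]$ on reports that are not large,
\item by $1+2\lambda^2$ on large reports that make the sequence costly, and
\item by $1$ on all other large reports.
\end{itemize}
So the law of $Z$ under $\sigma'$ has a density $\rho$ with respect to its law under $\sigma$. On costly sequences $\rho\ge(1+2\lambda^2)\prod_i(1-\alpha_i)\ge\lambda^2$. On all other sequences $0\le\rho\le1$. With $Y^\pm=\max\{\pm Y,0\}$ and expectations taken under $\sigma$,
\begin{align*}
Q(\sigma')=\E[\rho Y]&\ge\lambda^2\,\E[Y\one\{Z\text{ costly}\}]-\E[Y^-]\\
&\ge\lambda^2\big(\E[Y\one\{Z\text{ costly}\}]-\E[Y^-]\big)\\
&=\lambda^2\big(Q(\sigma)-\E[Y^+\one\{\text{no large report}\}]\big).
\end{align*}
If $\sigma$ makes no large report, then no shock is large, and $Y=q(z)\le\sum_iz_iy_i(z_i)$ by \eqref{eq:ir}. The last expectation is therefore at most $B$.

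It remains to bound $L(\sigma')$. After any history, shaded reports contribute at most $A_i$ in period $i$, by Lemma~\ref{lem:shade}. A false large report costs
$\ell_{y_i}(\xi_i,\zeta)=\int_{\xi_i}^\zeta(y_i(\zeta)-y_i(s))\,ds\le\pi_{y_i}(\zeta)$.
Such reports contribute at most
\[
(1-a_i)\,\alpha_i\,\E[\pi_{y_i}(\xi_i)\mid\xi_i>c]\le2\lambda^2\,\E[\pi_{y_i}(\xi_i)]\le2\lambda^2r(\xi_i).
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Suppose that $2^j\theta\in\Theta$ for all integers $j\ge0$. For every $\lambda\in\{2,4,8,\dots\}$, every feasible mechanism satisfies
\[
P(\theta)\le\theta\,\big((1+10/\lambda)\,\Gamma+27\lambda S\big).
\]
\end{theorem}
\begin{proof}
For $j\ge1$ let $D_j=V(\lambda^j\theta)-V(\lambda^{j-1}\theta)$. Inequalities \eqref{eq:down} and \eqref{eq:ir}, applied to truthful reports, give $D_j\le(\lambda-1)\sum_ih_i$. So $D=\sup_jD_j$ is finite.

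Take $c=8\lambda^2S$, and let $\sigma,\sigma'$ be the strategies of Lemma~\ref{lem:tail} in contract $\lambda^j\theta$. We apply \eqref{eq:down} to $\sigma$ and \eqref{eq:up} to $\sigma'$:
\begin{align*}
D_j&\le L(\sigma)+(\lambda-1)B+\frac{(\lambda-1)Q(\sigma')}{\lambda^2}\\
&\le A+\frac{D_{j+1}+L(\sigma')}{\lambda}\ \le\ A+\frac{D+A+2\lambda^2S}{\lambda}.
\end{align*}
Hence $(\lambda-1)D\le(\lambda+1)A+2\lambda^2S$. By \eqref{eq:pay} and $\lambda\ge2$,
\[
\frac{P(\theta)}\theta\le\frac{\lambda(\lambda+1)}{(\lambda-1)^2}A+\frac{2\lambda^3}{(\lambda-1)^2}S\le(1+10/\lambda)A+8\lambda S.
\]
Since $g_x(v)\le v$, Lemma~\ref{lem:standard} gives $\Gamma(c)\le\Gamma+(1+\ln(8\lambda^2))S$. Letting $n\to\infty$, we may thus replace $A$ by $\Gamma+(2+\ln(8\lambda^3))S$. Finally, $(1+10/\lambda)(2+\ln(8\lambda^3))\le19\lambda$ for $\lambda\ge2$.
\end{proof}

\subsection{A Simple Mechanism that Matches the Bound}\label{sec:simple}

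The upper bound says that the buyer can secure roughly the utility of paying his bid. We now give a mechanism that leaves him little more. A \emph{step rule} is a right-continuous rule $x$ with finitely many values and $x(0)=0$. Its \emph{bids} are $0$ and its jump points.

\begin{definition}[Capped pay-your-bid]
The mechanism is given by step rules $x_1,\dots,x_k$ and a fee $\varphi\ge0$. Write $u_i,\pi_i,f_i$ for $u_{x_i},\pi_{x_i},f_{x_i}$. The outstanding fee starts at $\varphi$. In period $i$ the buyer chooses a bid $b_i$ and receives the item with probability $x_i(b_i)$. He pays $\pi_i(b_i)$, plus an installment on the fee equal to the smaller of $u_i(b_i)$ and the outstanding amount. Whatever is outstanding after period $k$ is forgiven.
\end{definition}

Every payment lies in $[0,b_ix_i(b_i)]$, and it equals $b_ix_i(b_i)$ as long as the fee is not paid off. The total payment is $\min\{\sum_ib_ix_i(b_i),\ \varphi+\sum_i\pi_i(b_i)\}$. The buyer's utility is therefore
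\begin{equation}\label{eq:max}
\max\Big\{\sum_i(v_i-b_i)x_i(b_i),\ \ \sum_i\big(v_ix_i(b_i)-\pi_i(b_i)\big)-\varphi\Big\}.
\end{equation}
Call the largest bid not exceeding $v_i$ the \emph{truthful bid}. It maximizes $v_ix_i(b)-\pi_i(b)$, and the maximum is $u_i(v_i)$.

\begin{lemma}\label{lem:safe}
For all values and bids, replacing a bid $b_i>v_i$ by the truthful bid does not decrease the buyer's utility.
\end{lemma}
\begin{proof}
In the first sum of \eqref{eq:max}, a nonpositive term becomes nonnegative. In the second sum, the $i$th term becomes maximal.
\end{proof}

So whatever the buyer believes or learns, he has an optimal strategy that never overbids, and under it his utility is nonnegative in every period. There are finitely many bids, so for each type such a strategy can be found by backward induction, optimal after every history. Playing it on behalf of the reported type gives a feasible direct mechanism, for any $\Theta$.

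Paying the fee is worth $\delta_i(v_i)=u_i(v_i)-f_i(v_i)\ge0$ to the buyer in period $i$. We choose the rules so that these amounts have a large and concentrated sum.

\begin{lemma}\label{lem:rules}
There are step rules with $0\le\delta_i\le S$ everywhere and $\mu:=\sum_i\E[\delta_i(\xi_i)]\ge\Gamma-2S$.
\end{lemma}
\begin{proof}
Take a rule $x$ that nearly attains $\MB(\xi_i;S)$, and make it constant on $[S,\infty)$. This does not change $g_x$ on $[0,S]$. Fix a small $\eta>0$. Round $x$ down to multiples of $\eta$, which lowers $g_x(v)$ by at most $\eta v$. Pass to the right-continuous version, which leaves $f_x$ unchanged and so does not lower $g_x$. Set the rule to zero on $[0,\eta)$, which lowers $g_x$ by at most $\eta$. In this way we obtain step rules with $\sum_i\E[g_{x_i}(\xi_i)]\ge\Gamma-S$.

Since $\delta_i=g_{x_i}-\pi_i$, Lemma~\ref{lem:standard} gives $\mu\ge\Gamma-2S$. For $v\le S$ we have $\delta_i(v)\le u_i(v)\le S$. For $v>S$ we have $f_i(v)\ge(v-S)x_i(S)=u_i(v)-u_i(S)$, so again $\delta_i(v)\le S$.
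\end{proof}

\begin{lemma}\label{lem:fee}
Use these rules and the fee $\varphi=(1-\eps)\mu$, where $0<\eps<1$. Under every optimal strategy, a buyer of scale $1$ pays at least $(1-\eps)\mu-S/\eps^2$ in expectation.
\end{lemma}
\begin{proof}
Assume $\mu>0$. Let $\Delta=\sum_i\delta_i(\xi_i)$, and let $N$ be the event that the fee is not paid off. On $N$ the buyer's utility is at most $\sum_if_i(\xi_i)$. Outside $N$ it is at most $\sum_iu_i(\xi_i)-\varphi$. In both cases it is at most
\[
\sum_iu_i(\xi_i)-\varphi-(\Delta-\varphi)\one_N .
\]
Truthful bids guarantee $\sum_iu_i(\xi_i)-\varphi$, so optimality implies $\E[(\Delta-\varphi)\one_N]\le0$. The terms of $\Delta$ are independent and lie in $[0,S]$, so its variance is at most $S\mu$. By the Cauchy--Schwarz inequality,
\[
\eps\mu\Pr[N]\le\E[(\mu-\Delta)\one_N]\le\sqrt{S\mu\Pr[N]}.
\]
Thus $\Pr[N]\le S/(\eps^2\mu)$. The expected payment is at least $\varphi(1-\Pr[N])$, and the claim follows.
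\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\Theta$ contains $1,2,4,\dots$, and let $R^*$ be the supremum of $P(1)$ over feasible mechanisms. For every $\eps\in(0,1)$,
\[
\max\Big\{S,\ (1-\eps)\Gamma-\frac{3S}{\eps^2}\Big\}\ \le\ R^*\ \le\ (1+\eps)\Gamma+\frac{540S}{\eps}.
\]
The two lower bounds are achieved by monopoly prices and by a capped pay-your-bid mechanism. The better of the two earns at least $(S+\Gamma)/27$ when $\eps=1/2$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper} with $\lambda\in[10/\eps,20/\eps)$. Monopoly prices earn $S$, and the other lower bound follows from Lemmas~\ref{lem:safe}--\ref{lem:fee}. The last claim holds because $\frac{25}{27}S+\frac2{27}(\Gamma/2-12S)=(S+\Gamma)/27$.
\end{proof}

\begin{corollary}\label{cor:main}
In the following statements, $o(1)$ tends to zero as $k\to\infty$.
\begin{enumerate}
\item The supremum of $R^*/S$ over instances with $k$ periods is $(1+o(1))\ln\ln k$.
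\item For all shock distributions and all $\eta\in(0,1)$, there is a prior with $\Pr[\theta=1]=1-\eta$ under which the optimal revenue is $O(S+\Gamma)$, and at most $(1+2\eta)(1+o(1))\,S\ln\ln k$.
\item Let $\Theta$ be closed under doubling, and suppose that $\E[\theta]\le C\,\theta^*\Pr[\theta\ge\theta^*]$ for some $\theta^*>0$. Then the better of posted prices and a capped pay-your-bid mechanism is an $O(C)$-approximation to the optimal feasible mechanism.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, combine Theorem~\ref{thm:main}, at $\eps=(\ln\ln k)^{-1/3}$, with Lemma~\ref{lem:loglog}. For the second, let $\Pr[\theta=2^j]=3\eta4^{-j}$ for $j\ge1$. Then $\E[\theta]=1+2\eta$, and Theorem~\ref{thm:upper} applies to every type.

For the third, Theorem~\ref{thm:upper} bounds the optimal revenue by $O(\E[\theta](S+\Gamma))$. Take the better mechanism of Theorem~\ref{thm:main} and multiply all monetary amounts by $\theta^*$. A buyer of scale $\theta^*$ then pays at least $\theta^*(S+\Gamma)/27$. Every type $\theta$ maximizes $\theta W-P$ over the same set of pairs $(W,P)$, where $W=\E\sum_i\xi_ix_i$ and $P\ge0$ is the expected payment. Comparing the choices of two types shows that $W$, and hence $P$, is nondecreasing in $\theta$. So the revenue is at least $\theta^*\Pr[\theta\ge\theta^*](S+\Gamma)/27$.
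\end{proof}

For instance, one can take $C=e$ for an exponential prior, and $C=\alpha/(\alpha-1)$ for a Pareto prior with exponent $\alpha>1$. We do not know a simple mechanism with a constant guarantee for every prior on the scale.

\subsection{The Multi-agent Problem}\label{sec:multi}

Now let there be $m$ buyers. Buyer $\kappa$ has \emph{base values} $w_i^\kappa\in[0,h_i^\kappa]$, independent across buyers and periods. Let $\Mye$ be the revenue from running Myerson's auction for the base values in every period. As before, we add to this product prior some more optimistic types.

Fix $\eps\in(0,1/2]$. For each period choose a reserve $\beta_i\ge0$ with
\[
\sum_\kappa\Pr[w_i^\kappa>\beta_i]\le\eps\le\sum_\kappa\Pr[w_i^\kappa\ge\beta_i],
\]
and let $\xi_i^\kappa=(w_i^\kappa-\beta_i)^+$. Buyer $\kappa$ has a private type $\theta^\kappa\in\{1,2,4,\dots\}$, and his value is
\[
v_i^\kappa=\min\{w_i^\kappa,\beta_i\}+\theta^\kappa\xi_i^\kappa .
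\]
Type $1$ has the base values. Types are independent of each other and of the base values, and each equals $1$ with probability at least $1/2$.

A mechanism is feasible if it allocates each item at most once, satisfies (IR) at every profile of types and values, and gives each buyer a feasible single-buyer mechanism when the others' types and values are averaged out. This Bayesian requirement is implied by the versions in which buyers observe past reports. Let $P^\kappa$ be the expected payment of buyer $\kappa$ given $\theta^\kappa=1$.

Let $S^\kappa$ and $\Gamma^\kappa$ be the quantities $S$ and $\Gamma$ for the shocks $\xi_1^\kappa,\dots,\xi_k^\kappa$, with $\Gamma^\kappa=0$ if $S^\kappa=0$. Put $\Gamma_\eps=\sum_\kappa\Gamma^\kappa$. We have
\begin{equation}\label{eq:multi}
\sum_i\beta_i\le\frac{2\Mye}{\eps},\qquad\sum_\kappa S^\kappa\le\frac{\Mye}{1-\eps}.
\end{equation}
The first inequality holds because the price $\beta_i$ finds a buyer with probability at least $1-e^{-\eps}\ge\eps/2$. For the second, offer item $i$ in turn to the buyers with $r(\xi_i^\kappa)>0$, at $\beta_i$ plus the monopoly price of $\xi_i^\kappa$. Each of them is reached with probability at least $1-\eps$.

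\begin{theorem}\label{thm:multi}
Every feasible mechanism satisfies
\[
\sum_\kappa P^\kappa\le(1+\eps)\Gamma_\eps+O(\Mye/\eps).
\]
There is a feasible mechanism, made of one capped pay-your-bid contract per buyer, with
\[
\sum_\kappa P^\kappa\ge(1-2\eps)\Gamma_\eps-O(\Mye/\eps^2).
\]
\end{theorem}
\begin{proof}
\emph{Upper bound.} Fix a buyer $\kappa$ and average out the others. Describe a report by its base value $\hat w_i$, and set $z_i=(\hat w_i-\beta_i)^+$. Redefine the normalized payment as
\[
q=\frac1\theta\Big(p^\theta-\sum_i\min\{\hat w_i,\beta_i\}\,x_i^\theta\Big).
\]
Then \eqref{eq:ir} holds. Let $y_i(s)$ be the allocation for the report $\hat w_i=\beta_i+s$. Define $\sigma$ as before when $\xi_i>0$, and let it report truthfully when $w_i\le\beta_i$. Obtain $\sigma'$ from $\sigma$ as in Lemma~\ref{lem:tail}. The argument of Section~\ref{sec:upper} changes in two places.

First, a false large report may raise the part of the value below the reserve. Let
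\[
X=\E\sum_i\big(\min\{\hat w_i,\beta_i\}-\min\{w_i,\beta_i\}\big)x_i^\theta .
\]
Type $\theta'$ obtains $\theta'\E\sum_i\xi_ix_i^\theta-\theta Q-X$ from a strategy in contract $\theta$. Lemma~\ref{lem:lie}, applied to the actual values, says that for $\theta'=\theta$ this equals $\theta(V(\theta)-L)$. Here $L$ is the expected total loss $\ell$ in actual values, divided by $\theta$. So \eqref{eq:mimic} holds with $Q+X/\theta$ in place of $Q$. For truthful reporting and for $\sigma$ we have $X=0$. For $\sigma'$ we have $X\ge0$, and this preserves \eqref{eq:up}, the only one of the two inequalities that is applied to $\sigma'$.

Second, a false large report from a value below the reserve adds at most $\beta_i/\theta\le\beta_i$ to the loss. In period $i$ this happens with probability at most $2\lambda^2\Pr[w_i^\kappa>\beta_i]$. So the bound on $L(\sigma')$ grows by $2\lambda^2T^\kappa$, where $T^\kappa=\sum_i\beta_i\Pr[w_i^\kappa>\beta_i]$.

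The proof of Theorem~\ref{thm:upper} now bounds the truthful expectation of $q$ in contract $1$, and gives
\[
P^\kappa\le\sum_i\beta_i\,\E[x_i^\kappa\mid\theta^\kappa=1]+(1+10/\lambda)\Gamma^\kappa+27\lambda S^\kappa+8\lambda T^\kappa .
\]
If $S^\kappa=0$, this follows directly from (IR). We have $\sum_\kappa\E[x_i^\kappa\mid\theta^\kappa=1]\le2$ and $\sum_\kappa T^\kappa\le\eps\sum_i\beta_i$. Take $\lambda\in[10/\eps,20/\eps)$, sum over $\kappa$, and use \eqref{eq:multi}.

\emph{Lower bound.} Give each buyer with $S^\kappa>0$ a capped pay-your-bid contract, with the rules of Lemma~\ref{lem:rules} for his shocks. In each period, approach these buyers in a fixed order and stop at the first positive bid $b$. That buyer receives the item with probability $x_i^\kappa(b)$. He pays what his contract prescribes, plus $\beta_ix_i^\kappa(b)$.

Let $I_i$ indicate that buyer $\kappa$ is approached in period $i$. His utility is \eqref{eq:max}, with values $v_i^\kappa-\beta_i$ and with both sums restricted to periods where $I_i=1$. When $v_i^\kappa<\beta_i$, call $0$ the truthful bid. We construct strategies in the order of the buyers, letting each depend on the buyer's own history and on the types and values so far of earlier buyers. Then no buyer can influence his own indicators $I_i$. By Lemma~\ref{lem:safe} and backward induction, he has an optimal strategy that never overbids. Playing these strategies on behalf of the buyers gives a feasible mechanism.

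Let $J_i$ indicate that no buyer before $\kappa$ has a base value above $\beta_i$. Since nobody overbids, $I_i\ge J_i$. Put $\Delta=\sum_iJ_i\delta_i(\xi_i^\kappa)$. This is a sum of independent terms in $[0,S^\kappa]$, with mean $\mu'\ge(1-\eps)(\Gamma^\kappa-2S^\kappa)$. Set the fee to $\varphi=(1-\eps)\mu'$. For type $1$, the comparison with truthful bids in Lemma~\ref{lem:fee} gives
\[
\E[(\Delta-\varphi)\one_N]\le\E\Big[\Big(\sum_iI_i\delta_i(\xi_i^\kappa)-\varphi\Big)\one_N\Big]\le0 .
\]
The rest of that proof yields $P^\kappa\ge(1-\eps)\mu'-S^\kappa/\eps^2\ge(1-2\eps)\Gamma^\kappa-3S^\kappa/\eps^2$. Sum over $\kappa$ and use \eqref{eq:multi}.
\end{proof}

Lemma~\ref{lem:loglog} and \eqref{eq:multi} give $\Gamma_\eps\le(2+\ln(1+\ln k))\Mye/(1-\eps)$. By (IR), the revenue from types other than $1$ tends to zero with $\sum_\kappa\E[\theta^\kappa\one\{\theta^\kappa>1\}]$. Take $\eps=(\ln\ln k)^{-1/2}$ for large $k$. It follows that, for any number of buyers, every product prior is arbitrarily close in total variation to a prior whose optimal revenue is at most $(1+o(1))\ln\ln k\cdot\Mye$.

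\section{A Long Horizon Problem}\label{sec:long}

We return to one buyer and allow his persistent information to take any form. Let $\Theta$ and $\mathcal V\subset[0,1]$ be finite. The values of type $\theta$ are i.i.d.\ from $F^\theta$, where the distributions $F^\theta$ are distinct and have support $\mathcal V$. Let $\OPT_k$ be the optimal revenue of a feasible mechanism with $k$ periods.

A \emph{tariff} $t=(x,\pi)$ is an incentive compatible one-period mechanism on $\mathcal V$. Its utility $u_t(v)=vx(v)-\pi(v)$ may be negative. For a type $\tau$ and a distribution $\nu$ on $\mathcal V$, let
\[
K_\tau(t,\nu)=\E[vx(b)-\pi(b)],
\]
where $v\sim F^\tau$ and $b\sim\nu$ are coupled by matching quantiles. This is linear in $t$. Since $x$ is nondecreasing, the rearrangement inequality shows that no other coupling gives more. So $K_\tau(t,\nu)$ is the most that type $\tau$ can get from $t$ while reporting with frequencies $\nu$.

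Consider the following linear program. Its variables are a number $U_\theta$ for each type, and a tariff $t^{\theta,\nu}=(x^{\theta,\nu},\pi^{\theta,\nu})$ for each type $\theta$ and each distribution $\nu$ on $\mathcal V$.
\begin{align}
\Lambda=\sup\quad&\sum_\theta G(\theta)\,\E_{v\sim F^\theta}\big[\pi^{\theta,F^\theta}(v)\big]\nonumber\\
\text{s.t.}\quad&\E_{v\sim F^\theta}[u_{t^{\theta,\nu}}(v)]=U_\theta&&\forall\theta,\nu,\label{eq:lp1}\\
&\E_{b\sim\nu}[u_{t^{\theta,\nu}}(b)]\ge0&&\forall\theta,\nu,\label{eq:lp2}\\
&K_\tau(t^{\theta,\nu},\nu)\le U_\tau&&\forall\theta,\nu,\ \tau\ne\theta.\label{eq:lp3}
\end{align}
The tariff $t^{\theta,\nu}$ is the response of contract $\theta$ to reports with frequencies $\nu$. Only $\nu=F^\theta$ enters the objective. The other frequencies restrict the utilities $U_\theta$ that can be promised.

\begin{lemma}\label{lem:lpupper}
For every $k$, $\OPT_k\le k\Lambda$.
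\end{lemma}
\begin{proof}
Take a feasible mechanism and put $U_\theta=\Phi_0^\theta/k$. Fix $\theta$ and $\nu$, draw $z_1,\dots,z_k$ independently from $\nu$, and define
\[
x(v)=\frac1k\sum_i\E\,x_i^\theta(z_{<i},v),\qquad
u(v)=U_\theta+\frac1k\sum_i\E\big[\Phi_i^\theta(z_{<i},v)-\Phi_{i-1}^\theta(z_{<i})\big].
\]
With $\pi(v)=vx(v)-u(v)$, this is a tariff $t$ by (PIC). Each summand in $u$ has mean zero when $v\sim F^\theta$, which gives \eqref{eq:lp1}. When $v\sim\nu$ the sum telescopes, so the mean of $u$ is $\E\Phi_k^\theta(z)/k$. This is nonnegative by (IR), which gives \eqref{eq:lp2}.

Type $\tau$ can take contract $\theta$ and generate each $z_i$ from $v_i$ by the quantile coupling. His expected utility is
$\E\Phi_k^\theta(z)+\E\sum_i(v_i-z_i)x_i^\theta(z_{\le i})=kK_\tau(t,\nu)$, so (IC) gives \eqref{eq:lp3}. Finally, for $\nu=F^\theta$ the tariff has the same expected surplus and utility per period as the contract. Its expected payment is therefore $P(\theta)/k$.
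\end{proof}

For the converse, the seller must choose a tariff before she knows the frequencies of the reports, and (IR) must hold on every path. We use the following form of calibration~\cite{FV}, proved in Appendix~\ref{app:cal}. Here $e_z$ is the point mass at $z$, and $\|\cdot\|$ is the Euclidean norm on $\mathbb R^{\mathcal V}$.

\begin{lemma}\label{lem:cal}
For every $\delta>0$ there is a finite set $\mathcal N$ of distributions on $\mathcal V$ with the following property. For all large $k$, one can choose probability vectors $\omega_i$ on $\mathcal N$, each a function of $z_{<i}$, so that for every $z\in\mathcal V^k$,
\[
\sum_{\nu\in\mathcal N}\|R_\nu\|\le2\delta k,\qquad\text{where }R_\nu=\sum_i\omega_i(\nu)(e_{z_i}-\nu).
\]
\end{lemma}

\begin{theorem}\label{thm:long}
$\displaystyle\lim_{k\to\infty}\OPT_k/k=\Lambda$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lpupper}, it suffices to approach the value of any solution of the program by feasible mechanisms.

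\emph{Creating slack.} For $s\in\mathcal V$ let $a_\theta(s)=\E_{v\sim F^\theta}(v-s)^+\in[0,1]$. The vector $a_\theta$ determines $F^\theta$. Consider the tariff given by
\[
x^\theta(v)=\frac1{|\mathcal V|}\sum_sa_\theta(s)\one\{v\ge s\},\qquad
u^\theta(v)=1+\frac1{|\mathcal V|}\sum_s\Big(a_\theta(s)(v-s)^+-\frac{a_\theta(s)^2}2\Big).
\]
It has $u^\theta\ge1/2$, and $\E_{F^\tau}[u^\tau-u^\theta]=\|a_\tau-a_\theta\|^2/(2|\mathcal V|)>0$ for $\tau\ne\theta$. Also $K_\tau(t,\nu)\le\E_{F^\tau}[u_t]$ for every tariff $t$. So using this tariff for all $\nu$ gives a solution with uniform slack in \eqref{eq:lp2} and \eqref{eq:lp3}. Mixing it into our solution with a small weight, we may assume that these constraints all have slack at least $2\gamma>0$.

Every $u_t$ is $1$-Lipschitz, so by \eqref{eq:lp1} all tariffs of the solution are uniformly bounded. Hence there is a constant $C$ such that each of them has $|\pi|\le C$, and both $\E_\nu[u_t]$ and $K_\tau(t,\nu)$ are $C$-Lipschitz in $\nu$. For $K_\tau$, this is because it is a maximum over couplings, and one marginal of a coupling can be changed by moving mass equal to the total variation distance. Let $d=\gamma/C$. Whenever $\|\nu-F^\theta\|\le d$, replace $t^{\theta,\nu}$ by $t^{\theta,F^\theta}$. The objective is unchanged, and slack $\gamma$ remains.

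\emph{The mechanism.} Fix $\delta\le\gamma/(2C)$ and apply Lemma~\ref{lem:cal} to the reports. In period $i$, contract $\theta$ runs the tariff $\sum_\nu\omega_i(\nu)\,t^{\theta,\nu}$. By \eqref{eq:lp1}, type $\theta$ expects $U_\theta$ from each future period, whatever he has reported. So (PIC) holds, and his expected utility is $kU_\theta$.

\emph{Participation.} Fix a sequence of reports and let $n_\nu=\sum_i\omega_i(\nu)$. Here and below, terms of weight zero are omitted. The reports, weighted by $\omega_i(\nu)$, have empirical distribution $\nu+R_\nu/n_\nu$. By \eqref{eq:lp2} with slack $\gamma$, the total utility of a truthful buyer is at least
\[
\sum_\nu\big(n_\nu\gamma-C\|R_\nu\|\big)\ge k(\gamma-2C\delta)\ge0 .
\]
Rescheduling the payments as in Section~\ref{sec:prelim} gives (IR).

\emph{Choice of contract.} Let type $\tau\ne\theta$ follow any strategy in contract $\theta$, and put $\bar n_\nu=\E[n_\nu]$. Consider the measure on $\mathcal V^2$ that gives $(v,b)$ the mass $\E\sum_i\omega_i(\nu)\one\{v_i=v,z_i=b\}$. Its first marginal is $\bar n_\nu F^\tau$, because $\omega_i$ is independent of $v_i$. Its second marginal is $\bar n_\nu\nu+\E[R_\nu]$. So his expected utility is at most
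\[
\sum_\nu\bar n_\nu\,K_\tau\Big(t^{\theta,\nu},\ \nu+\frac{\E[R_\nu]}{\bar n_\nu}\Big)\le k(U_\tau-\gamma+2C\delta)\le kU_\tau .
\]
This is (IC).

\emph{Revenue.} When type $\theta$ is truthful, $\E[R_\nu]=\bar n_\nu(F^\theta-\nu)$. The forecasts with $\|\nu-F^\theta\|>d$ therefore have total expected weight at most $2\delta k/d$. All other forecasts use the tariff $t^{\theta,F^\theta}$. So the revenue per period is within $4C\delta/d$ of the objective value. Since $\delta$ can be arbitrarily small, the theorem follows.
\end{proof}

\begin{example}[A loss without heavy tails]
Rescale so that $\mathcal V=\{1,2,3,4\}$. Type $1$ has uniform values, and type $2$ has mean value $\bar v>3.5$. If participation were required only in expectation, the seller could sell the whole stream at $2.5$ per period and extract the entire surplus of type $1$.

Suppose that a solution of the program earns $2.5-\eta$ from type $1$, with allocation $x=x^{1,F^1}$. Then $\E_{F^1}[1-x]\le\eta-U_1$, so \eqref{eq:lp3} gives $U_2\ge U_1+(\bar v-2.5)-3(\eta-U_1)$. Next let $\nu$ be the law of $\max\{v-1,1\}$ for $v\sim F^1$, and let $y$ and $u$ be the allocation and utility of $t^{2,\nu}$. The constraints give $\E_\nu[u]\ge0$ and $\E_\nu[u]+(y(1)+y(2)+y(3))/4\le U_1$. Hence
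\[
U_2\le u(4)\le1+y(3)+y(2)+\E_\nu[u]\le1+4U_1 .
\]
Together the two bounds give $\eta\ge(\bar v-3.5)/3$. The seller loses at least this much per period from type $1$, for every horizon and however rare type $2$ is.
\end{example}

\appendix

\section{Bounds on the Mean-based Revenue}\label{app:loglog}

\begin{proof}[Proof of Lemma~\ref{lem:loglog}]
Let $\lambda=1+\ln(c/r)$. Then $\E[\xi\one\{\xi\le c\}]\le\int_0^c\min\{1,r/s\}\,ds=\lambda r$. Taking $b=\xi/\lambda$ in \eqref{eq:g} gives $g_x(\xi)\le\xi(x(\xi)-x(\xi/\lambda))+\xi/\lambda$. By Lemma~\ref{lem:standard}, $\MB(\xi;c)\le r(2+\ln\lambda)$.

Let $s_i=r(\xi_i)/S$, and omit the periods with $s_i=0$, which contribute nothing. The $s_i$ sum to $1$, so their entropy is at most $\ln k$. By concavity of the logarithm,
\[
\frac\Gamma S\le2+\sum_is_i\ln\Big(1+\ln\frac1{s_i}\Big)\le2+\ln(1+\ln k).
\]

For the equal revenue distribution truncated at $k$ we have $S=k$, so the cutoff has no effect. Let $x(v)=\ln v/\ln k$ on $[1,k]$, with $x=0$ below and $x=1$ above this interval. Fix $v\in[e,k]$ and put $a=\ln v\ge1$. In \eqref{eq:g}, bids below $1$ give the same value as $b=1$. Writing $b=ve^{-t}$, we get
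\[
g_x(v)=\frac v{\ln k}\ \min_{0\le t\le a}\big(t+(a-t)e^{-t}\big).
\]
The expression in parentheses is at least $\ln a$. This is clear if $t\ge\ln a$. Otherwise $t<\ln a\le a/e$, so $a-t\ge a/e$, and $(a-t)e^{-t}\ge e^{\ln a-1-t}\ge\ln a-t$. Therefore
\[
\E[g_x(\xi_i)]\ge\int_e^k\frac{v\ln\ln v}{\ln k}\,\frac{dv}{v^2}=\frac1{\ln k}\int_1^{\ln k}\ln a\,da\ge\ln\ln k-1.\qedhere
\]
\end{proof}

\section{Calibration}\label{app:cal}

\begin{proof}[Proof of Lemma~\ref{lem:cal}]
Let $\mathcal N$ be a finite $\delta$-net of the distributions on $\mathcal V$. Let $\psi(R)=\sqrt{k+\|R\|^2}$. Its gradient has norm at most $1$, and its Hessian has norm at most $1/\sqrt k$. Let $R_\nu$ denote the sums over the periods so far. Since $\|e_z-\nu\|^2\le2$, a period with weights $\omega$ and report $z$ increases $\sum_\nu\psi(R_\nu)$ by at most
\[
\sum_\nu\omega(\nu)\,\big\langle\nabla\psi(R_\nu),\,e_z-\nu\big\rangle+\frac1{\sqrt k}.
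\]
Against any fixed distribution of $z$, putting all the weight on the nearest point of $\mathcal N$ makes the expectation of the sum at most $\delta$. By the minimax theorem, some $\omega$ makes the sum at most $\delta$ for every $z$. Choose such an $\omega$ in each period. At the end,
\[
\sum_\nu\|R_\nu\|\le\sum_\nu\psi(R_\nu)\le|\mathcal N|\sqrt k+\delta k+\sqrt k,
\]
which is at most $2\delta k$ for large $k$.
\end{proof}

\end{document}
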